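\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumitem,parskip}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bI}{\bm{I}_p}
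\newcommand{\bQ}{\bm{Q}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\hbeta}{\widehat{\bm{\beta}}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\asto}{\xrightarrow{\mathrm{a.s.}}}
\newcommand{\pto}{\xrightarrow{\mathrm{p}}}
\DeclareMathOperator{\tr}{tr}

\title{Subagging by leaving one out:\\ A short proof of the ridge and ridgeless risk characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subagging averages predictors fitted on random subsamples of a dataset. Patil, Du, and Kuchibhotla characterized the limiting risk of subagged ridge and ridgeless regression under proportional asymptotics, uniformly in the number of bags. We give a short proof that works with the estimators directly. Testing the normal equation of one bag against the error of another, and deleting a single observation, produces one scalar linear equation for their cross risk. Its solution is the whole risk formula. The proof allows arbitrary covariance and signal, needs only $4+\delta$ moments, and assumes no deterministic equivalent. We also show that the original statement is false in one corner: subagged ordinary least squares, when the feature distribution has an atom at least as heavy as the subsampling fraction. We prove the statement in full in all other cases, and for up to exponentially many bags in that corner.
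\end{abstract}

\section{Introduction}

Subagging \citep{breiman,buhlmann} fits a predictor on $M$ random subsamples of size $k$ from $n$ observations and averages the results. When the number of features $p$ is comparable to $n$, its effect on ridge and ridgeless regression is described by the main theorem of \citet{pdk}, their risk characterization of subagged ridge and ridgeless predictors. That theorem gives the limiting risk as an explicit function of $M$, the penalty $\lambda$, and the aspect ratios $\phi=\lim p/n$ and $\phi_s=\lim p/k$.

The difficulty is that two bags share observations. The original proof splits a pair of bags into a common block and two private blocks, and integrates these out one after another. This calls for a calculus of conditional asymptotic equivalents, equivalents for resolvents with random Tikhonov regularization, and a coupled system of fixed-point equations. Bias and variance are treated separately, and each is treated again for $\lambda=0$.

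This paper has two messages.
\begin{enumerate}[label=(T\arabic*),leftmargin=9mm]
\item \emph{One linear equation determines the risk.} The expected cross risk $R$ of two bags that share a fraction $\omega$ of their observations satisfies
\begin{equation}\label{eq:intro}
R=\sigma^2+\rho^2\tc+\omega\chi R+o(1),
\end{equation}
for explicit constants $\tc$ and $\chi<1$. Each shared observation contributes the product of its two leave-one-out residuals, and that product has mean $R$ again. The choice $\omega=1$ gives the risk of one bag, and $\omega=\phi/\phi_s$ gives that of infinitely many.
\item \emph{Least squares needs one more hypothesis.} Uniformity in $M$ brings every subsample into play, however atypical. For $\lambda=0$ and $\phi_s<1$, one ill-conditioned subsample can make the risk diverge. This cannot happen if the subsampling fraction exceeds the largest atom of the feature distribution.
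\end{enumerate}

\subsection{Summary of main results}

\begin{enumerate}[leftmargin=7mm]
\item \textbf{General linear predictors.} Proposition~\ref{prop:reduction} bounds the error in both notions of conditional risk, for all $M$ and both sampling schemes, by one average over pairs of subsamples.
\item \textbf{Ridge and ridgeless predictors.} Theorem~\ref{thm:main} is the theorem of \citet{pdk}, with the original assumptions and modes of convergence whenever $\lambda>0$ or $\phi_s>1$. For $\lambda=0$ and $\phi_s<1$ it carries the added condition \eqref{eq:atom}, which every continuous feature distribution satisfies.
\item \textbf{Sharpness.} Proposition~\ref{prop:counter} shows that without \eqref{eq:atom} both conclusions can fail, so the original statement cannot be proved there.
\end{enumerate}

\subsection{Related work}

Ridge ensembles were studied by methods of statistical physics in \citet{krogh}, and least squares ensembles under Gaussian designs in \citet{lejeune}. The risk formula proved here is due to \citet{pdk}. Its extensions by \citet{du} and \citet{patildu} also use the calculus of asymptotic equivalents. \citet{wu} study bagged interpolators, \citet{ando} treat overlapping subsamples for isotropic features with more than twelve moments, and \citet{koriyama} treat regularized M-estimators for isotropic Gaussian features. The closest in spirit to \eqref{eq:intro} is \citet{bellec}, who estimate the cross risk from products of residuals on the shared observations. We know of no earlier proof at the present generality that avoids equivalents for products of resolvents.

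Our tools are classical. Deleting one observation is standard for resolvents \citep{silverstein} and for regression estimators \citep{elkaroui}. Defining the scalar parameter through the expected resolvent follows \citet{louart}. For a single ridge predictor, self-consistent equations of the form \eqref{eq:intro} are well known; see, e.g., \citet{cui}. The reverse martingale in Proposition~\ref{prop:reduction} is taken from \citet{pdk}.

For $\lambda=0$, the original proof quotes the limit of the smallest singular value of an i.i.d.\ matrix. We quote the tail bound of \citet{tikhomirov} in its place. We also need a crude bound for all subsamples at once, which \citet{wang} proved in a stronger form for tall Gaussian matrices. Our version combines a maximal-volume basis \citep{awerbuch} with the familiar split into sparse and spread vectors \citep{rudelson}. The role of anti-concentration in the expected risk of least squares is studied by \citet{mourtada}.

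\subsection{Organization}

Section~\ref{sec:general} contains the reduction to pairs of subsamples. Section~\ref{sec:ridge} states the theorem and outlines its proof, and Section~\ref{sec:discussion} concludes. The Supplement contains all proofs; the core of the argument is Section~\ref{sec:pf-ridge}. The external results we use are stated in Section~\ref{sec:helper}.

\section{Bagging general linear predictors}\label{sec:general}

\subsection{Conditional risk decompositions}

Let $\cD_n=\{(\bx_i,y_i)\}_{i=1}^n$ be i.i.d.\ copies of a pair $(\bx,y)$ in $\RR^p\times\RR$. Suppose that $\EE[\bx\bx^\top]=\bS$ and $y=\bx^\top\bbeta_0+\epsilon$, where $\epsilon$ is independent of $\bx$, centered, and has variance $\sigma^2$. Let $\cI_k$ be the set of $k$-element subsets of $[n]$, and let $\bb=(\bb_I)_{I\in\cI_k}$ be any family of estimators of $\bbeta_0$ computed from $\cD_n$.

Draw $I_1,I_2,\dots$ uniformly from $\cI_k$, independently of the data, either with or without replacement. In the latter case $M$ ranges over $M\le|\cI_k|$, as in \citet{pdk}. We write $\EE_*$ and $\PP_*$ for integration over subsamples with the data held fixed. The subagged predictor is $\tf_M(\bx)=M^{-1}\sum_{\ell\le M}\bx^\top\bb_{I_\ell}$. Define the \emph{cross risk}
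\[
R_{IJ}=\sigma^2+(\bbeta_0-\bb_I)^\top\bS(\bbeta_0-\bb_J).
\]
The mean squared error of $\tf_M$ at a fresh observation is its \emph{subsample conditional risk}, and averaging over the subsamples gives its \emph{data conditional risk}:
\begin{equation}\label{eq:risks}
R(\tf_M;\cD_n,\{I_\ell\}_{\ell=1}^M)=\frac1{M^2}\sum_{\ell,m\le M}R_{I_\ell I_m},
\qquad
R(\tf_M;\cD_n)=\EE_*\big[R(\tf_M;\cD_n,\{I_\ell\}_{\ell=1}^M)\big].
\end{equation}

\subsection{General reduction strategy}

Given target values $\sR_1$ and $\sR_\infty$, put $\sR_M=M^{-1}\sR_1+(1-M^{-1})\sR_\infty$ and
\[
\Delta_n(\bb)=\EE_*|R_{II}-\sR_1|+\EE_*|R_{IJ}-\sR_\infty|,
\]
where $I$ and $J$ are independent and uniform on $\cI_k$.

\begin{proposition}[Reduction to pairs of subsamples]\label{prop:reduction}
Under either sampling scheme, for every $\eta>0$,
\[
\PP_*\Big(\sup_M\big|R(\tf_M;\cD_n,\{I_\ell\}_{\ell=1}^M)-\sR_M\big|>\eta\Big)\le\frac{4\Delta_n(\bb)}{\eta},
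\qquad
\sup_M\big|R(\tf_M;\cD_n)-\sR_M\big|\le2\Delta_n(\bb).
\]
\end{proposition}

So if $\Delta_n(\bb)\asto0$, the second supremum vanishes almost surely, and the first vanishes in probability by bounded convergence. This criterion is stable under perturbation. With $\|\bb\|_*=(\EE_*\|\bb_I\|^2)^{1/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:perturb}
|\Delta_n(\bb)-\Delta_n(\widetilde\bb)|\le2\|\bS\|\,\|\bb-\widetilde\bb\|_*\,\big(2\|\bbeta_0\|+\|\bb\|_*+\|\widetilde\bb\|_*\big).
\end{equation}

\section{Bagging ridge and ridgeless predictors}\label{sec:ridge}

\subsection{Predictors and assumptions}

Let $\bX_I\in\RR^{k\times p}$ and $\by_I\in\RR^k$ collect the observations indexed by $I$. For $\lambda\ge0$, the base estimator is
\[
\hbeta^\lambda_I=(\bX_I^\top\bX_I/k+\lambda\bI)^{+}\bX_I^\top\by_I/k,
\]
where $+$ denotes the Moore--Penrose inverse. It is the ridge estimator if $\lambda>0$ and the ridgeless estimator if $\lambda=0$. The assumptions are those of \citet{pdk}. All bounds in them are uniform in $n$, and $\delta>0$ is fixed.

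\begin{assumption}\label{as:first}
$\bx_i=\bS^{1/2}\bz_i$, where the entries of $\bz_i$ are i.i.d.\ copies of a variable $z$ with $\EE z=0$, $\EE z^2=1$, and $\EE|z|^{4+\delta}$ bounded.
\end{assumption}
\begin{assumption}
$y_i=\bx_i^\top\bbeta_0+\epsilon_i$, where $\epsilon_i$ is independent of $\bx_i$, with $\EE\epsilon_i=0$, $\EE\epsilon_i^2=\sigma^2$, and $\EE|\epsilon_i|^{4+\delta}$ bounded.
\end{assumption}
\begin{assumption}
$\|\bbeta_0\|^2\to\rho^2<\infty$.
\end{assumption}
\begin{assumption}
The eigenvalues $r_1,\dots,r_p$ of $\bS$ lie in a fixed interval $[r_{\min},r_{\max}]\subset(0,\infty)$.
\end{assumption}
\begin{assumption}\label{as:last}
With $\bu_1,\dots,\bu_p$ the corresponding orthonormal eigenvectors, the distributions $H_p=p^{-1}\sum_j\delta_{r_j}$ and $G_p=\|\bbeta_0\|^{-2}\sum_j(\bbeta_0^\top\bu_j)^2\delta_{r_j}$ converge weakly to $H$ and $G$.
\end{assumption}

Write $\cL(\xi,t)=\sup_{s}\PP(|\xi-s|\le t)$ for the concentration function, and let $a=\limsup_n\cL(z,1/n)$. When the law of $z$ does not depend on $n$, this is the mass of its largest atom. We always have $a<1$, by (H3) in Section~\ref{sec:helper}.

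\subsection{Risk characterization}

Suppose first that $\phi_s<\infty$, and that $\lambda>0$ or $\phi_s>1$. Let $v>0$ solve
\begin{equation}\label{eq:v}
1=\lambda v+\phi_s\int\frac{vr}{1+vr}\rd H(r).
\end{equation}
The right side increases strictly from $0$ to a limit greater than $1$, so the solution exists and is unique. Set
\[
\tc=\int\frac{r}{(1+vr)^2}\rd G(r),\qquad \chi=\phi_s\int\Big(\frac{vr}{1+vr}\Big)^2\rd H(r).
\]
Comparison with \eqref{eq:v} shows that $\chi<1$. For $\lambda=0$ and $\phi_s<1$, set $(\tc,\chi)=(0,\phi_s)$. For $\phi_s=\infty$, set $(\tc,\chi)=(\int r\rd G,0)$. In all cases define
\[
\fR_\lambda(\omega)=\frac{\sigma^2+\rho^2\tc}{1-\omega\chi},\qquad\omega\in[0,1].
\]
As $\lambda\downarrow0$, the solution $v$ increases to its value at $\lambda=0$ if $1<\phi_s<\infty$, and to infinity if $\phi_s<1$. In both cases $\fR_\lambda(\omega)\to\fR_0(\omega)$.

\begin{theorem}[Limiting risk of subagged ridge and ridgeless predictors]\label{thm:main}
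Let Assumptions~\ref{as:first}--\ref{as:last} hold, fix $\lambda\ge0$, and let $\tf_M$ be built from $\hbeta^\lambda$ by sampling with or without replacement. Let $k,n,p\to\infty$ with $p/n\to\phi\in(0,\infty)$ and $p/k\to\phi_s\in[\phi,\infty]$, where $\phi_s\ne1$ if $\lambda=0$. If $\lambda=0$ and $\phi_s<1$, assume also that
\begin{equation}\label{eq:atom}
\phi/\phi_s>a.
\end{equation}
Then, with $\sR_{\lambda,M}=M^{-1}\fR_\lambda(1)+(1-M^{-1})\fR_\lambda(\phi/\phi_s)$,
\begin{equation}\label{eq:main}
\sup_M\big|R(\tf_M;\cD_n,\{I_\ell\}_{\ell=1}^M)-\sR_{\lambda,M}\big|\pto0,
\qquad
\sup_M\big|R(\tf_M;\cD_n)-\sR_{\lambda,M}\big|\asto0.
\end{equation}
Without \eqref{eq:atom}, the first conclusion still holds for the supremum over $M\le e^{cn}$, for some $c>0$.
\end{theorem}

\begin{remark}[Bias and variance]
For $\vartheta=\omega\phi_s$, the constant $\tv(-\lambda;\vartheta,\phi_s)$ of \citet{pdk} equals $\tv=\omega\chi/(1-\omega\chi)$. Hence $\fR_\lambda(\omega)=\sigma^2+B_\lambda(\vartheta,\phi_s)+V_\lambda(\vartheta,\phi_s)$, with $B_\lambda=\rho^2(1+\tv)\tc$ and $V_\lambda=\sigma^2\tv$. Taking $\vartheta=\phi_s$ and $\vartheta=\phi$ gives their decomposition of $\sR_{\lambda,M}$.
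\end{remark}

Condition \eqref{eq:atom} does not appear in the original statement. It cannot be dropped, nor replaced by a weaker condition on $(\phi,\phi_s,a)$.

\begin{proposition}[Failure for least squares with heavy atoms]\label{prop:counter}
Let $0<\phi<\phi_s<1$ and $\phi/\phi_s\le a<1$. Take $p=\lfloor\phi n\rfloor$, $k=\lfloor\phi n/\phi_s\rfloor$, $\lambda=0$, $\bS=\bI$, a unit vector $\bbeta_0$, and standard Gaussian noise. There is a fixed, bounded, symmetric law for $z$, with unit variance and largest atom $a$, for which both suprema in \eqref{eq:main} tend to infinity in probability.
\end{proposition}

\begin{remark}[The gap in the original argument]
The last helper lemma of \citet{pdk} asserts that if a triangular array converges almost surely along every deterministic choice of one entry per row, then it converges uniformly over the rows' entries. This is false. Let row $n$ have $n^2$ entries, all zero except for a one in a uniformly random position. Every deterministic choice is eventually zero, by the Borel--Cantelli lemma, but every row has maximum one. We use moment bounds instead, since these survive averaging over subsamples.
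\end{remark}

\paragraph{Proof outline of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:reduction}, it suffices to show that $\Delta_n(\hbeta^\lambda)\asto0$.
\begin{enumerate}[leftmargin=7mm]
\item For $\lambda>0$, deleting one observation changes $R_{IJ}$ by $O(1/k)$, so $R_{IJ}$ concentrates around its mean.
\item The same deletion, applied in the normal equation, gives \eqref{eq:intro} for that mean.
\item For $\lambda=0$, the estimator is within $O(\lambda')$ of ridge with penalty $\lambda'$ on all but an exponentially small fraction of subsamples. On the rest it is at most polynomially large. We then apply \eqref{eq:perturb}.
\end{enumerate}

\section{Discussion}\label{sec:discussion}

The ridge argument gives the limit of $R_{IJ}$ for every deterministic pair of subsamples in terms of their overlap. In particular, $\omega=0$ gives the cross risk $\sigma^2+\rho^2\tc$ of disjoint bags, which is the one that arises in split-and-average schemes.

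One question remains in the corner where \eqref{eq:atom} fails. The law in Proposition~\ref{prop:counter} puts substantial mass extremely close to its atom. We do not know whether \eqref{eq:main} holds in that corner for particular discrete laws, such as random signs.

\clearpage
\appendix
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\begin{center}\Large\bf Supplement\end{center}

\subsection*{Notation}

We regard $p$ and $k$ as functions of $n$, and $n$ is always taken large enough. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $q=2+\delta/2$. The constants $c,C>0$ and those implicit in $O(\cdot)$ do not depend on $n$, on the subsamples, or on the deleted observation. We write $\Delta_n^\lambda$ for $\Delta_n$ with the targets $\sR_1=\fR_\lambda(1)$ and $\sR_\infty=\fR_\lambda(\phi/\phi_s)$. Labels (H1)--(H5) refer to Section~\ref{sec:helper}.

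\section{Proof of Proposition~\ref{prop:reduction} (general linear predictors)}

By \eqref{eq:risks}, $|R(\tf_M;\cD_n,\{I_\ell\}_{\ell=1}^M)-\sR_M|\le T_M+U_M$, where $U_1=0$ and
\[
T_M=\frac1M\sum_{\ell\le M}|R_{I_\ell I_\ell}-\sR_1|,\qquad
U_M=\frac1{M(M-1)}\sum_{\ell\ne m\le M}|R_{I_\ell I_m}-\sR_\infty|.
\]
Without replacement, the law of $(I_1,I_2)$ has density at most $|\cI_k|/(|\cI_k|-1)\le2$ with respect to the product law. (If $|\cI_k|=1$, only $M=1$ occurs.) So under either scheme $\EE_*T_M+\EE_*U_M\le2\Delta_n(\bb)$, which proves the second bound.

Let $\mathcal F_M$ be generated by the unordered sample $I_1,\dots,I_M$ and by $I_{M+1},I_{M+2},\dots$. By exchangeability, $T_M=\EE_*[T_1\mid\mathcal F_M]$, and $U_M=\EE_*[U_2\mid\mathcal F_M]$ for $M\ge2$. Both are nonnegative reverse martingales. Doob's maximal inequality, applied to each at level $\eta/2$, proves the first bound. \qed

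\section{Proof of Theorem~\ref{thm:main} (ridge predictor)}\label{sec:pf-ridge}

In this section $\lambda>0$ and $\phi_s<\infty$, so $n$, $p$, and $k$ are comparable. Constants may depend on $\lambda$.

\subsection{Proof assembly}

Lemmas~\ref{lem:conc} and~\ref{lem:mean} below show that, uniformly over $I,J\in\cI_k$,
\[
\|R_{IJ}-\EE R_{IJ}\|_{L^q}=O(n^{-1/2}),\qquad \EE R_{IJ}=\fR_\lambda(|I\cap J|/k)+o(1).
\]
Therefore
\[
\Delta_n^\lambda(\hbeta^\lambda)\le\EE_*|R_{II}-\EE R_{II}|+\EE_*|R_{IJ}-\EE R_{IJ}|+\EE_*\big|\fR_\lambda(|I\cap J|/k)-\fR_\lambda(\phi/\phi_s)\big|+o(1).
\]
By Minkowski's inequality, the first two terms have $L^q$ norm $O(n^{-1/2})$. Since $q>2$, they vanish almost surely by the Borel--Cantelli lemma. The overlap $|I\cap J|$ is hypergeometric, so $|I\cap J|/k$ has mean $k/n\to\phi/\phi_s$ and variance at most $1/k$. As $\fR_\lambda$ is continuous on $[0,1]$, the third term vanishes too. Thus $\Delta_n^\lambda(\hbeta^\lambda)\asto0$, and Proposition~\ref{prop:reduction} gives \eqref{eq:main}. \qed

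\subsection{Component concentrations}

Let $\bQ_I=(\bX_I^\top\bX_I/k+\lambda\bI)^{-1}$ and $\be_I=\bbeta_0-\hbeta^\lambda_I$. The mean $\bar\bQ=\EE\bQ_I$ is the same for all $I\in\cI_k$.

Fix an observation $i$ and write $\bx=\bx_i$. A prime marks a quantity computed with observation $i$ deleted, keeping the normalization $1/k$. Thus primed quantities are independent of $(\bx_i,\epsilon_i)$, and $\be_I'=\be_I$ if $i\notin I$. Put
\[
t_I=\epsilon_i+\bx^\top\be_I',\qquad w_I=(1+\bx^\top\bQ_I'\bx/k)^{-1}\in(0,1].
\]
Both depend on $i$, and $t_I$ is the leave-one-out residual. For $i\in I$, the Sherman--Morrison formula gives
\begin{equation}\label{eq:loo}
\begin{aligned}
\bQ_I&=\bQ_I'-\frac{w_I}{k}\bQ_I'\bx\bx^\top\bQ_I', &\qquad \bQ_I\bx&=w_I\bQ_I'\bx,\\
\be_I&=\be_I'-\frac{w_It_I}{k}\bQ_I'\bx, & y_i-\bx^\top\hbeta^\lambda_I&=w_It_I.
\end{aligned}
\end{equation}
Since $\|\bQ_I'\|\le1/\lambda$, we also have
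\begin{equation}\label{eq:w}
w_I\|\bQ_I'\bx\|^2\le w_I\,\bx^\top\bQ_I'\bx/\lambda\le k/\lambda.
\end{equation}
Comparing the ridge objective at its minimizer and at zero gives
\begin{equation}\label{eq:norm}
\lambda\|\hbeta^\lambda_I\|^2\le\|\by_I\|^2/k,
\end{equation}
and the same bound holds after deletion. By (H1), it follows that $\|\be_I\|$, $\|\be_I'\|$, and $t_I$ are bounded in $L^{2q}$. So is $\bx^\top\bu$, for any $\bu$ independent of $\bx$ with $\|\bu\|$ bounded in $L^{2q}$. Note that $2q>4$.

\begin{lemma}[Effect of one observation]\label{lem:conc}
For $I,J\in\cI_k$ and deterministic $\bB$ with $\|\bB\|\le C$:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=7mm]
\item $\|\be_I^\top\bB\be_J-\be_I'^\top\bB\be_J'\|_{L^q}=O(1/k)$, and $\|R_{IJ}-\EE R_{IJ}\|_{L^q}=O(k^{-1/2})$.
\item $\|\bx^\top\bB\bQ_I'\bx/k-\tr(\bS\bB\bar\bQ)/k\|_{L^2}=O(k^{-1/2})$.
\end{enumerate}
\end{lemma}

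\begin{proof}
\textbf{Part (1).} By \eqref{eq:loo} and \eqref{eq:w}, the difference is bounded in absolute value by
\[
\frac1k\Big(|t_I|\,|\bx^\top\bQ_I'\bB\be_J'|+|t_J|\,|\bx^\top\bQ_J'\bB^\top\be_I'|+\frac{\|\bB\|}{\lambda}|t_I|\,|t_J|\Big).
\]
Each product has two factors bounded in $L^{2q}$. The second claim follows from (H1), with $\bB=\bS$.

\textbf{Part (2).} By (H2), conditionally on $\bQ_I'$, the quadratic form $\bx^\top\bB\bQ_I'\bx$ is within $O(\sqrt k)$ of $\tr(\bS\bB\bQ_I')$ in $L^2$. By \eqref{eq:loo} and \eqref{eq:w}, deleting any one observation changes $\tr(\bS\bB\bQ_I)$ by $O(1)$. So we may remove the prime, and (H1) puts this trace within $O(\sqrt k)$ of its mean in $L^2$.
\end{proof}

\subsection{Component deterministic approximations}

Define $v_n\in(0,1/\lambda]$ by $\lambda v_n=(1+\tr(\bS\bar\bQ)/k)^{-1}$. Lemma~\ref{lem:conc}(2) with $\bB=\bI$ gives
\begin{equation}\label{eq:wv}
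\|w_I-\lambda v_n\|_{L^2}=O(k^{-1/2}).
\end{equation}
So, under an expectation, we may replace $w_I$ by $\lambda v_n$ at a cost of $O(k^{-1/2})$ whenever it multiplies two factors bounded in $L^4$.

\begin{lemma}[Mean of the resolvent]\label{lem:resolvent}
$\|\lambda\bar\bQ-(\bI+v_n\bS)^{-1}\|=O(k^{-1/2})$, and $v_n\to v$.
\end{lemma}

\begin{proof}
Take expectations in $\bI=\lambda\bQ_I+k^{-1}\sum_{i\in I}\bx_i\bx_i^\top\bQ_I$, and use \eqref{eq:loo} and \eqref{eq:wv}:
\[
\bI=\lambda\bar\bQ+\EE[w_I\bx\bx^\top\bQ_I']=\lambda\bar\bQ+\lambda v_n\bS\,\EE\bQ_I'+O(k^{-1/2}).
\]
The error is in operator norm, as one sees by testing against two deterministic unit vectors. The same test in the first identity of \eqref{eq:loo} gives $\|\EE\bQ_I'-\bar\bQ\|=O(1/k)$. Multiplying by $(\bI+v_n\bS)^{-1}$ proves the first claim. The definition of $v_n$ now reads
\[
1=\lambda v_n+\frac{v_n}{k}\tr(\bS\,\lambda\bar\bQ)=\lambda v_n+\frac pk\int\frac{v_nr}{1+v_nr}\rd H_p(r)+O(k^{-1/2}).
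\]
Hence every limit point of the bounded sequence $v_n$ solves \eqref{eq:v}.
\end{proof}

\begin{lemma}[Linear equation for the cross risk]\label{lem:mean}
Uniformly over $I,J\in\cI_k$, we have $\EE R_{IJ}=\fR_\lambda(\omega)+o(1)$, where $\omega=|I\cap J|/k$.
\end{lemma}

\begin{proof}
Let $\bA=\bS(\bI+v_n\bS)^{-1}$ and $\chi_n=v_n^2\tr(\bA^2)/k$. By \eqref{eq:loo}, the normal equation of bag $I$ is
\[
\lambda(\bbeta_0-\be_I)=\frac1k\sum_{i\in I}\bx_i(y_i-\bx_i^\top\hbeta^\lambda_I)=\frac1k\sum_{i\in I}w_It_I\,\bx_i.
\]
Take the inner product with $\bA\be_J$. In the $i$th term, use \eqref{eq:loo} to delete observation $i$ from $\be_J$. This gives the exact identity
\begin{equation}\label{eq:key}
\lambda(\bbeta_0-\be_I)^\top\bA\be_J=\frac1k\sum_{i\in I}w_It_I\,\bx_i^\top\bA\be_J'\;-\;\frac1k\sum_{i\in I\cap J}t_It_J\cdot w_Iw_J\frac{\bx_i^\top\bA\bQ_J'\bx_i}{k}.
\end{equation}
We take expectations, writing $\approx$ for equality up to $O(k^{-1/2})$. For a term of the first sum, \eqref{eq:wv}, independence, and Lemma~\ref{lem:conc}(1) give, in turn,
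\[
\EE[w_It_I\,\bx^\top\bA\be_J']\approx\lambda v_n\EE[t_I\,\bx^\top\bA\be_J']=\lambda v_n\EE[\be_I'^\top\bS\bA\be_J']\approx\lambda v_n\EE[\be_I^\top\bS\bA\be_J].
\]
Consider a term of the second sum. By \eqref{eq:wv}, Lemma~\ref{lem:conc}(2), and $w_I,w_J\le1$, the factor multiplying $t_It_J$ is within $O(k^{-1/2})$ in $L^2$ of $(\lambda v_n)^2\tr(\bS\bA\bar\bQ)/k$. By Lemma~\ref{lem:resolvent}, this number is $\approx\lambda\chi_n$. The product $t_It_J$ is bounded in $L^2$, and
\[
\EE[t_It_J]=\sigma^2+\EE[\be_I'^\top\bS\be_J']\approx\EE R_{IJ}.
\]
So the term has mean $\approx\lambda\chi_n\EE R_{IJ}$. Dividing \eqref{eq:key} by $\lambda$ and rearranging,
\[
\bbeta_0^\top\bA\,\EE\be_J+\omega\chi_n\EE R_{IJ}\approx\EE[\be_I^\top(\bI+v_n\bS)\bA\be_J]=\EE R_{IJ}-\sigma^2.
\]
The noise is centered and independent of the features, so $\EE\be_J=\lambda\bar\bQ\bbeta_0$. Using Lemma~\ref{lem:resolvent} once more,
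\[
(1-\omega\chi_n)\,\EE R_{IJ}\approx\sigma^2+\bbeta_0^\top\bS(\bI+v_n\bS)^{-2}\bbeta_0.
\]
Since $v_n\to v$, the right side tends to $\sigma^2+\rho^2\tc$, and $\chi_n\to\chi<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (ridgeless predictor and boundary case)}

In this section $\phi_s\ne1$, and constants do not depend on $\lambda$. Let $s_I$ be the smallest of the $\min\{k,p\}$ singular values of $\bX_I/\sqrt k$. It is at least $\sqrt{r_{\min}/k}$ times the corresponding singular value of $\bZ_I=\bX_I\bS^{-1/2}$. If $s_I>0$, the singular value decomposition gives, for every $\lambda\ge0$,
\begin{equation}\label{eq:svd}
\|\hbeta^\lambda_I\|\le\frac{1}{s_I}\frac{\|\by_I\|}{\sqrt k},\qquad
\|\hbeta^0_I-\hbeta^\lambda_I\|\le\frac{\lambda}{s_I^3}\frac{\|\by_I\|}{\sqrt k}.
\end{equation}
Moreover, $\EE_*\|\by_I\|^2/k=\|\by\|^2/n$. By (H1) in $L^q$ and the Borel--Cantelli lemma, this is at most $C$ for all large $n$, almost surely.

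Call $I$ \emph{bad} if $s_I\le c_0\sqrt{\max\{p,k\}/k}$, and \emph{good} otherwise. By (H3) and (H5), we can fix $c_0>0$ so that each $I$ is bad with probability at most $e^{-3c_0n}$.

\subsection{Proof assembly}

Let $\phi_s<\infty$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\PP_*(I\text{ is bad})\le e^{-2c_0n}$ for all large $n$. Put $\bb_I=\hbeta^0_I\ind\{I\text{ is good}\}$, and fix $\lambda\in(0,1]$. Using \eqref{eq:svd} on good subsamples and \eqref{eq:norm} on bad ones, we get almost surely, for large $n$,
\[
\|\bb\|_*\le C,\qquad\|\bb-\hbeta^\lambda\|_*^2\le C\lambda^2+e^{-2c_0n}\frac{\|\by\|^2}{k\lambda}=C\lambda^2+o(1).
\]
Section~\ref{sec:pf-ridge} showed that $\Delta_n^\lambda(\hbeta^\lambda)\asto0$. Hence, by \eqref{eq:perturb}, almost surely
\[
\limsup_n\Delta_n^0(\bb)\le C\lambda+|\fR_\lambda(1)-\fR_0(1)|+|\fR_\lambda(\phi/\phi_s)-\fR_0(\phi/\phi_s)|.
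\]
Letting $\lambda\downarrow0$ along a sequence gives $\Delta_n^0(\bb)\asto0$, so \eqref{eq:main} holds for the family $\bb$. By a union bound, the first $e^{c_0n}$ subsamples are all good with probability tending to one. This proves the last sentence of the theorem.

To cover all $M$, we apply Lemma~\ref{lem:sub} below. If $\phi_s>1$, take $\bW=\bZ^\top$ and $(N,D,m,d)=(p,n,p,k)$, so that $m/N=1>a$. If $\phi_s<1$, take $\bW=\bZ$ and $(N,D,m,d)=(n,p,k,p)$, so that $\lim m/N>a$ by \eqref{eq:atom}. In both cases, almost surely $\min_Is_I\ge n^{-6}$ for all large $n$. Then \eqref{eq:svd} gives
\[
\|\hbeta^0-\bb\|_*^2\le e^{-2c_0n}\,n^{12}\,\|\by\|^2/k\asto0.
\]
By \eqref{eq:perturb}, $\Delta_n^0(\hbeta^0)\asto0$, and Proposition~\ref{prop:reduction} gives \eqref{eq:main}. \qed

\subsection{Boundary case: $\phi_s=\infty$}

Let $\lambda\ge0$. Since $k/n\to0$, we have $|\cI_k|=e^{o(n)}$. By a union bound, almost surely no subsample is bad for large $n$. Then \eqref{eq:svd} gives $\|\hbeta^\lambda\|_*^2\le Ck/p\to0$. The zero family has $R_{IJ}=\sigma^2+\bbeta_0^\top\bS\bbeta_0\to\sigma^2+\rho^2\int r\rd G$, which is the constant value of $\fR_\lambda$. So \eqref{eq:perturb} gives $\Delta_n^\lambda(\hbeta^\lambda)\asto0$. \qed

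\subsection{A crude bound for all subsamples}

\begin{lemma}[Smallest singular value of all submatrices]\label{lem:sub}
Let $\bW$ be an $N\times D$ matrix of i.i.d.\ copies of $z$, and let $m\le N$ and $d\le D$. Suppose that $N,D\le Cn$, that $m-d\ge cn$, and that $\liminf m/N>a$. Then, with probability $1-O(n^{-2})$, every $m\times d$ submatrix of $\bW$ has smallest singular value at least $n^{-5}$.
\end{lemma}

\begin{proof}
Let $\bW_i$ denote the $i$th row, and let $\tau=n^{-4}$. For sets $T$ of $d$ rows and $K$ of $d$ columns, let $\bu(T,K)\in\RR^D$ minimize $\sum_{j\in T}(\bW_j\bu)^2$ among unit vectors supported on $K$. We choose it as a measurable function of the rows in $T$.

Suppose that the submatrix with rows $S$ and columns $K$ violates the bound. Among its rows, pick a basis of its row space with maximal volume, and enlarge it to a set $T\subset S$ of size $d$. By Cramer's rule, every row of the submatrix is a combination of those in $T$ with coefficients in $[-1,1]$. Hence $\bu=\bu(T,K)$ satisfies
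\begin{equation}\label{eq:small}
|\bW_i\bu|\le\sum_{j\in T}|\bW_j\bu|\le\sqrt d\,n^{-5}\le\tau\qquad\text{for all }i\in S.
\end{equation}
We show that this is unlikely for any $(S,T,K)$. Let $L$ be a large constant.

\textbf{Case 1: at least $L$ coordinates of $\bu$ have modulus at least $2\tau$.}
Fix $(S,T,K)$ and condition on the rows in $T$. The other $m-d$ rows in $S$ are independent. By (H3) and (H4), each satisfies \eqref{eq:small} with probability at most $C/\sqrt L$. There are at most $3^N2^D$ triples, so this case has probability at most $3^N2^D(C/\sqrt L)^{m-d}\le e^{-n}$, once $L$ is large enough.

\textbf{Case 2: fewer than $L$ coordinates do.}
Round each coordinate of $\bu$ toward zero to a multiple of $2\tau$, and call the result $\widetilde\bu$. It has fewer than $L$ nonzero coordinates, so it lies in a deterministic set of size $n^{O(1)}$. Since $\|\bu-\widetilde\bu\|\le2\tau\sqrt D$, some coordinate of $\widetilde\bu$ has modulus at least $1/(2\sqrt L)$. By Markov's inequality, the Frobenius norm of $\bW$ is at most $n^2$ with probability $1-O(n^{-2})$. On that event, \eqref{eq:small} gives $|\bW_i\widetilde\bu|\le Cn^{-3/2}$ for at least $m$ rows.

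Now fix such a vector $\widetilde\bu$. Conditioning on all entries of a row except the one at the large coordinate, we see that the row satisfies this inequality with probability at most $\cL(z,1/n)\le a+o(1)$. Since $\liminf m/N>a$, Hoeffding's inequality shows that $m$ rows do so with probability at most $e^{-cn}$. A union bound over $\widetilde\bu$ finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:counter} (least squares with heavy atoms)}

Let $z=\kappa\,\xi\exp(-\zeta^{-3})$. Here $\zeta$ is uniform on $(0,1)$, the independent variable $\xi$ has $\PP(\xi=0)=a$ and $\PP(\xi=\pm1)=(1-a)/2$, and $\kappa$ normalizes the variance. The only atom is at zero, and
\[
\PP(0<|z|\le\kappa e^{-n})=(1-a)n^{-1/3}.
\]
All statements below hold with probability tending to one.

The number of entries of modulus at most $\kappa e^{-n}$ in the first column of $\bX$ has mean $an+(1-a)n^{2/3}$ and variance at most $n$. So there are at least $an\ge k$ of them, and they are not all zero. Looking only at this column, choose $I\in\cI_k$ such that the first column of $\bX_I$ is nonzero and has norm at most $\kappa\sqrt n\,e^{-n}$.

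Each later column of $\bX_I$ lies in the span of the preceding ones with probability at most $a^{k-p}$, because at least $k-p$ of its coordinates would then be determined by the others \citep[cf.][]{odlyzko}. So $\bX_I$ has rank $p$. Given $\bX$, the first coordinate of $\be_I=\bbeta_0-\hbeta^0_I$ is then a centered Gaussian with variance
\[
[(\bX_I^\top\bX_I)^{-1}]_{11}\ge1/[\bX_I^\top\bX_I]_{11}\ge e^{2n}/(\kappa^2n).
\]
Hence $\|\be_I\|\ge e^{0.9n}$. Since $|\cI_k|\le2^n$, we obtain $R(\tf_1;\cD_n)\ge2^{-n}e^{1.8n}\to\infty$.

Under either sampling scheme, $I$ is drawn at some step $M\le e^{0.8n}$. Let $\bar\be_M$ be the average error of the first $M$ bags, with $\bar\be_0=0$. Then $\be_I=M\bar\be_M-(M-1)\bar\be_{M-1}$, so one of these two averages has norm at least $e^{0.1n}/2$. The corresponding subsample conditional risk diverges, while $\sR_{0,M}$ is bounded in $M$. \qed

\section{Helper concentration results}\label{sec:helper}

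\begin{enumerate}[label=(H\arabic*),leftmargin=10mm]
\item \textbf{Martingale moments.} For $\nu\ge2$ and martingale differences $d_i$, we have $\|\sum_id_i\|_{L^\nu}^2\le C_\nu\sum_i\|d_i\|_{L^\nu}^2$, by \citet{burkholder} and Minkowski's inequality. We use two consequences. First, $\|\bx^\top\bu\|_{L^{2q}}\le C\|\bu\|$ for deterministic $\bu$. Second, let $F$ be a function of $n$ independent observations. Suppose that for each $i$ there is $F_i$, not involving observation $i$, with $\|F-F_i\|_{L^\nu}\le\eta$. Then the Doob martingale of $F$ has differences of norm at most $2\eta$, so $\|F-\EE F\|_{L^\nu}\le C_\nu\sqrt n\,\eta$.

\item \textbf{Quadratic forms.} For deterministic $\bB$, expanding the square gives $\mathrm{Var}(\bz_i^\top\bB\bz_i)\le C\tr(\bB^\top\bB)\le Cp\|\bB\|^2$.

\item \textbf{Anti-concentration of one entry.} We have $\cL(z,1/2)\le1-c$. Indeed, for an independent copy $\widetilde z$, the Paley--Zygmund inequality gives $\cL(z,1/2)^2\le\PP(|z-\widetilde z|\le1)\le1-1/\EE(z-\widetilde z)^4$.

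\item \textbf{Anti-concentration of sums} \citep{rogozin}. If at least $L$ of the independent variables $\xi_j$ satisfy $\cL(\xi_j,t)\le1-\gamma$, then $\cL(\sum_j\xi_j,t)\le C/\sqrt{\gamma L}$, where $C$ is universal.

\item \textbf{Smallest singular value} \citep[Theorem~1]{tikhomirov}. For $\gamma>0$ and $\theta>1$ there are $c_1,c_2,N_0>0$, depending only on $\gamma$ and $\theta$, with the following property. Let $N\ge\max\{N_0,\theta d\}$, and let an $N\times d$ matrix have i.i.d.\ entries distributed as $\xi$, where $\cL(\xi,t)\le1-\gamma$ for some $t>0$. Then its smallest singular value is at most $c_1t\sqrt N$ with probability at most $e^{-c_2N}$.
\end{enumerate}

\end{document}
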